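# Nonlinear eigenvalues of Finsler manifolds via the resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály, Shen, Yuan and Zhao proved that the min-max values attached to a faithful dimension pair on a compact reversible Finsler manifold form an unbounded sequence of eigenvalues of the Finsler-Laplacian. We give a short proof of this theorem. The Palais–Smale condition, the Banach manifold structure and the deformation lemma are replaced by one application of the map $I+(1-\Delta)^{-1}$, whose inverse is $I-(2-\Delta)^{-1}$. We also give short proofs of the accompanying estimates of Cheng, Gromov and Buser type.

## 1. Introduction

Many comparison theorems of Riemannian geometry survive in Finsler geometry, but the linearity of the Laplacian does not. Higher eigenvalues therefore cannot be produced by orthogonality, and one turns to min-max constructions.

Let $(M,F,d\mathfrak m)$ be a compact FMMM, that is, a compact connected reversible Finsler $n$-manifold, possibly with boundary, carrying a smooth positive measure. Let $\mathscr X=H^1_0(M)$, which equals $H^1(M)$ when $M$ is closed, and set
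$$
E(u)=\frac{\int_M F^{*2}(du)\,d\mathfrak m}{\int_M u^2\,d\mathfrak m},\qquad 
\mathcal S=\Big\{u\in\mathscr X:\int_M u^2\,d\mathfrak m=1\Big\}.
$$
Let $\mathscr X_0=\mathscr X$ if $\partial M\ne\emptyset$, and let $\mathscr X_0$ consist of the functions in $\mathscr X$ with mean zero if $\partial M=\emptyset$.

Building on Gromov [9], Kristály, Shen, Yuan and Zhao [13] associate numbers $\lambda_1,\lambda_2,\dots$ with each *dimension pair* on $\mathcal S$. The pair is *faithful* if these numbers are the usual eigenvalues in the Riemannian case; see Section 3.1. The aim of this paper is to give a simple proof of their main theorem [13, Theorem 1.1].

**Theorem 1.1.** *Let $\{\lambda_k\}$ be the spectrum of a faithful dimension pair on a compact FMMM. For each $k$, the equation $-\Delta u=\lambda_k u$ has a weak solution which either lies in $\mathscr X_0\setminus\{0\}$ or is a nonzero constant. Moreover,*
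$$
\begin{aligned}
&0=\lambda_1<\lambda_2\le\lambda_3\le\cdots\nearrow+\infty &&\text{if }\partial M=\emptyset,\\
&0<\lambda_1\le\lambda_2\le\lambda_3\le\cdots\nearrow+\infty &&\text{if }\partial M\ne\emptyset,
\end{aligned}
$$
*and in both cases the first positive term equals $\inf_{\mathscr X_0\setminus\{0\}}E$.*

The proof in [13] follows Lusternik–Schnirelmann theory, whose relevance here was noted by Shen [15]. It shows that $\mathcal S$ is a complete Banach–Finsler manifold on which $E$ is $C^1$. It then imports the Palais–Smale condition from Ge and Shen [8] and applies the pseudo-gradient deformation lemma of Struwe [17]. For the Krasnoselskii genus, Ambrosio, Honda and Portegies [1] use the theory of convex gradient flows instead, and Shimoyama [16] uses mirror flows.

The earlier ideas closest to ours are iterative. Kratochvíl and Nečas [12] construct Lusternik–Schnirelmann values by iteration. Inverse iteration and proximal steps are known to lower nonlinear Rayleigh quotients; see Hynd and Lindgren [11] and Bungert and Burger [4]. However, a dimension pair need only be invariant under odd *homeomorphisms* of $\mathcal S$, and the resolvent is not onto.

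Our observation is that adding the identity removes this obstacle. By the classical resolvent identity (cf. Brezis [3]),
$$
\big(I+(1-\Delta)^{-1}\big)^{-1}=I-(2-\Delta)^{-1},
$$
even though $\Delta$ is nonlinear. One application of this homeomorphism to almost optimal sets yields an eigenfunction. The proof uses only the direct method, Rellich's theorem and the basic facts about the Riemannian spectrum.

For completeness we also recover the three estimates [13, Theorems 1.2–1.4]. They play no role in the proof of Theorem 1.1. Below, $M$ is closed, $d$ is its diameter, $V=\mathfrak m(M)$, $\mathfrak i_M$ is its injectivity radius, $\Lambda\geq1$ is the uniformity constant of $F$, and $K\in\mathbb R$.

**Theorem 1.2.** *If $\mathbf{Ric}_N\ge (N-1)K$ for some $N\in[n,\infty)$, then every dimension pair satisfies*
$$
\lambda_k\le\frac{(N-1)^2}{4}|K|+\big(4(N-1)^2+16\pi^2\big)\frac{k^2}{d^2},\qquad k\ge1 .
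$$

**Theorem 1.3.** *Let $d\mathfrak m$ be the Busemann–Hausdorff or the Holmes–Thompson measure, and let $\mathbf{Ric}\ge(n-1)K$. There are positive constants $C_2,C_3,C_4$, depending only on $n$, such that every faithful dimension pair satisfies:*

*(i) $\lambda_{k+1}\ge C_2^{\,1+d\sqrt{|K|}}\,\Lambda^{-4n-12}\,d^{-2}\,k^{2/n}$ for all $k\ge0$;*

*(ii) $\lambda_{k+1}\ge C_3\,\Lambda^{-14n-8}\,(k/V)^{2/n}$ for all $k\ge C_4\max\{\mathfrak i_M^{-n},|K|^{n/2}\}\Lambda^{5n^2}V$.*

The corresponding powers of $\Lambda$ in [13] are $-24n$ and $-32n$, so these bounds imply the ones given there. Their proofs adapt known methods: the disjoint balls of Cheng [7], the segment argument of Cheeger and Colding [6], and the covering argument of Hassannezhad, Kokarev and Polterovich [10]. The last two appear in [13, Section 5.2] for special dimension pairs. Using them for all faithful pairs makes Dirichlet regions and Cheeger constants unnecessary.

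Section 2 fixes notation, and Section 3 contains the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 4 and 5.

## 2. Preliminaries

### 2.1. Elements from Finsler geometry

We refer to Bao, Chern and Shen [2]. The dual metric $F^*$ is a norm on each cotangent space and is smooth off the zero section. The fiberwise Hessian $g^*_\eta$ of $\frac12F^{*2}$ at $\eta\ne0$ is positive definite and $0$-homogeneous in $\eta$. Let $\ell(\eta)=g^*_\eta(\eta,\cdot)$, with $\ell(0)=0$, be the fiberwise derivative of $\frac12F^{*2}$. Then $\langle\ell(\eta),\eta\rangle=F^{*2}(\eta)$, and reversibility gives $\ell(t\eta)=t\ell(\eta)$ for all $t\in\mathbb R$. The gradient of a function is $\nabla u=\ell(du)$.

Fix a Riemannian metric $g$ with $d\mathrm{vol}_g=d\mathfrak m$. One is obtained by multiplying any metric $\hat g$ by $(d\mathfrak m/d\mathrm{vol}_{\hat g})^{2/n}$. Write $|\cdot|$ for its norm. By compactness there is $L\ge1$ such that the eigenvalues of every $g^*_\eta$ relative to $g$ lie in $[L^{-1},L]$. Hence
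$$
L^{-1}|\eta|^2\le F^{*2}(\eta)\le L|\eta|^2,\qquad |\ell(\eta)|\le L|\eta|, \tag{2.1}
$$
$$
\langle\ell(\xi)-\ell(\eta),\xi-\eta\rangle\ge L^{-1}|\xi-\eta|^2. \tag{2.2}
$$
For (2.2), integrate $D\ell=g^*$ along the segment from $\eta$ to $\xi$. If the segment meets $0$, split it there.

### 2.2. Sobolev spaces

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ be the inner product and norm of $L^2(d\mathfrak m)$, and put
$$
\|u\|^2=\int_M\big(F^{*2}(du)+u^2\big)\,d\mathfrak m .
$$
By (2.1), $\|\cdot\|$ is a norm on $\mathscr X$ equivalent to the usual one. Thus $\mathscr X$ is reflexive and, by Rellich's theorem, embeds compactly in $L^2$. On $\mathcal S$ we have $\|u\|^2=1+E(u)$. A function $u\in\mathscr X$ solves $-\Delta u=f$ *weakly* if
$$
\int_M\langle\nabla u,d\varphi\rangle\,d\mathfrak m=(f,\varphi)\qquad\text{for all }\varphi\in\mathscr X .
$$

Let $\lambda_1^g\le\lambda_2^g\le\cdots$ be the Laplace–Beltrami eigenvalues of $g$, with Dirichlet conditions if $\partial M\neq\emptyset$. They tend to $+\infty$. Moreover, $0=\lambda_1^g<\lambda_2^g$ if $\partial M=\emptyset$, and $\lambda_1^g>0$ otherwise; see Chavel [5, Chapter I].

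## 3. Dimension pairs and eigenvalues

### 3.1. Spectrum of a dimension pair

**Definition 3.1** ([13]). A *dimension pair* is a family $\mathscr C\ni\emptyset$ of subsets of $\mathcal S$, together with a function $\dim:\mathscr C\to\{0,1,2,\dots,+\infty\}$, such that:

- (D1) $\dim A=0$ exactly when $A=\emptyset$;
- (D2) $\dim$ is monotone under inclusion;
- (D3) if $W\subset\mathscr X$ is a $k$-dimensional subspace, $k\geq1$, then $W\cap\mathcal S\in\mathscr C$ and $\dim(W\cap\mathcal S)\ge k$;
- (D4) if $h$ is an odd homeomorphism of $\mathcal S$ and $A\in\mathscr C$, then $h(A)\in\mathscr C$ and $\dim h(A)=\dim A$.

Put $\mathscr C_k=\{A\in\mathscr C:\dim A\ge k\}$. The *spectrum* of the pair is given by
$$
\lambda_k=\sup\{\lambda\ge0:\ E^{-1}[0,\lambda]\text{ contains no member of }\mathscr C_k\},\qquad k\ge1,
$$
with $\sup\emptyset=0$. The pair is *faithful* if these numbers are the Laplace–Beltrami eigenvalues whenever $F$ is Riemannian and $d\mathfrak m$ is its volume.

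The set $E^{-1}[0,\lambda]$ contains $A$ exactly when $\sup_AE\le\lambda$. Therefore
$$
\lambda_k=\inf_{A\in\mathscr C_k}\ \sup_{u\in A}E(u). \tag{3.1}
$$
In particular, $\lambda_k$ is non-decreasing in $k$. By (D3),
$$
\lambda_k\le\max_{W\cap\mathcal S}E<\infty\qquad\text{for every $k$-dimensional subspace }W\subset\mathscr X. \tag{3.2}
$$

### 3.2. An explicit homeomorphism

**Lemma 3.2.** *Let $s\in\{1,2\}$ and $f\in L^2$. The equation $-\Delta v+sv=f$ has exactly one weak solution $v=R_sf\in\mathscr X$, and this solution is the only minimizer on $\mathscr X$ of*
$$
J_{s,f}(w)=\int_M\big(F^{*2}(dw)+sw^2-2fw\big)\,d\mathfrak m .
$$
*The map $R_s:L^2\to\mathscr X$ is continuous, and $R_s(tf)=tR_sf$ for all $t\in\mathbb R$.*

*Proof.* The functional is convex, continuous and coercive on a reflexive space, so it has a minimizer. Every minimizer is a weak solution, since (2.1) allows differentiation under the integral sign.

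Let $v,v'$ be weak solutions with data $f,f'$. Subtract the two equations, test with $v-v'$, and use (2.2):
$$
L^{-1}\int_M|dv-dv'|^2\,d\mathfrak m+s\|v-v'\|_2^2\le\|f-f'\|_2\,\|v-v'\|_2 .
$$
By (2.1), this gives $\|v-v'\|\le L^2\|f-f'\|_2$, which proves uniqueness and continuity. Homogeneity follows from uniqueness and $\nabla(tv)=t\nabla v$. ∎

Testing the equation for $R_1u$ with $R_1u$ itself gives
$$
(u,R_1u)=\|R_1u\|^2. \tag{3.3}
$$

**Lemma 3.3.** *The formula*
$$
h(u)=\frac{u+R_1u}{\|u+R_1u\|_2}
$$
*defines an odd homeomorphism of $\mathcal S$, and*
$$
\|h(u)\|\le\frac{\|u\|+\|R_1u\|}{1+\|R_1u\|^2}\qquad\text{for all }u\in\mathcal S. \tag{3.4}
$$

*Proof.* The equations $-\Delta v+v=u$ and $-\Delta v+2v=u+v$ are the same. Thus $v=R_1u$ if and only if $v=R_2(u+v)$. Taking $v=w-u$, we obtain for $u,w\in\mathscr X$
$$
w=u+R_1u\iff u=w-R_2w .
$$
So $I+R_1$ and $I-R_2$ are mutually inverse continuous maps of $\mathscr X$. Both commute with multiplication by real numbers, so after normalization they give mutually inverse odd continuous maps of $\mathcal S$.

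For $u\in\mathcal S$, the Cauchy–Schwarz inequality and (3.3) give
$$
\|u+R_1u\|_2\ge(u+R_1u,u)=1+\|R_1u\|^2 .
$$
The triangle inequality for $\|\cdot\|$ now yields (3.4). ∎

**Remark 3.4.** In the Riemannian case, $I+R_1$ multiplies an eigenfunction with eigenvalue $\mu$ by $(\mu+2)/(\mu+1)$. Like inverse iteration, it favors low frequencies, but its multipliers stay between $1$ and $2$.

### 3.3. Existence of eigenfunctions

**Proposition 3.5.** *For every dimension pair and every $k\geq 1$, some $u\in\mathcal S$ solves $-\Delta u=\lambda_ku$ weakly.*

*Proof.* Put $c=\sqrt{1+\lambda_k}$, so that $c=\inf_{A\in\mathscr C_k}\sup_{u\in A}\|u\|$ by (3.1). For each $j\ge1$ choose $A_j\in\mathscr C_k$ on which $\|\cdot\|<c+1/j$. By Lemma 3.3 and (D4), $h(A_j)\in\mathscr C_k$. Hence some $u_j\in A_j$ satisfies $\|h(u_j)\|>c-1/j$, and (3.4) gives
$$
c-\frac1j<\frac{c+1/j+\|R_1u_j\|}{1+\|R_1u_j\|^2}. \tag{3.5}
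$$

Along a subsequence, $u_j\to u$ weakly in $\mathscr X$ and strongly in $L^2$. Then $u\in\mathcal S$ and $\|u\|\le c$, and $R_1u_j\to R_1u$ in $\mathscr X$ by Lemma 3.2. In the limit, (3.5) becomes $c\|R_1u\|^2\le\|R_1u\|$, so $\|R_1u\|\le1/c$.

Since $J_{1,u}(w)=\|w\|^2-2(u,w)$, it follows with (3.3) that
$$
J_{1,u}\Big(\frac{u}{c^2}\Big)=\frac{\|u\|^2}{c^4}-\frac2{c^2}\le-\frac1{c^2}\le-\|R_1u\|^2=J_{1,u}(R_1u).
$$
But $R_1u$ is the only minimizer of $J_{1,u}$. Therefore $R_1u=u/c^2$, that is, $-\Delta u+u=c^2u$. ∎

*Proof of Theorem 1.1.* As in [13], we compare with a Riemannian spectrum. Since $d\mathrm{vol}_g=d\mathfrak m$, the metrics $F$ and $g$ have the same sphere $\mathcal S$. By (2.1), their Rayleigh quotients satisfy $L^{-1}E_g\le E\le LE_g$. Faithfulness and (3.1) give
$$
L^{-1}\lambda_k^g\le\lambda_k\le L\lambda_k^g. \tag{3.6}
$$
Thus $\lambda_k\nearrow+\infty$, and $\lambda_k$ vanishes exactly when $\partial M=\emptyset$ and $k=1$. In that case the constants are eigenfunctions.

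Suppose $\lambda_k>0$, and let $u$ be given by Proposition 3.5. Testing its equation with $u$ gives $E(u)=\lambda_k$. If $\partial M=\emptyset$, testing with $1$ gives $\int_Mu\,d\mathfrak m=0$. So $u\in\mathscr X_0\setminus\{0\}$ in both cases, and $\lambda_k\ge\inf_{\mathscr X_0\setminus\{0\}}E$.

Conversely, let $w\in\mathscr X_0\setminus\{0\}$. If $\partial M\ne\emptyset$, then (3.2) with $W=\mathbb Rw$ gives $\lambda_1\le E(w)$. If $\partial M=\emptyset$, then $\|a+bw\|_2\ge\|bw\|_2$ and $d(a+bw)=b\,dw$ for all $a,b\in\mathbb R$. Hence (3.2) with $W=\operatorname{span}\{1,w\}$ gives $\lambda_2\le E(w)$. ∎

## 4. Upper bounds for eigenvalues

From now on $M$ is closed. Put $\kappa=\sqrt{|K|}$ and $\mathfrak s(t)=\kappa^{-1}\sinh\kappa t$, with $\mathfrak s(t)=t$ if $\kappa=0$. The cut locus of a point $p$ has measure zero. Outside it we use polar coordinates and write $d\mathfrak m=\sigma_p(t,y)\,dt\,d\nu_p(y)$, where $y$ is a unit vector at $p$ and $0<t<i_y$, the cut value of $y$.

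The Laplacian comparison theorem of Ohta and Sturm [14] states that $\mathbf{Ric}_N\ge-(N-1)\kappa^2$ implies
$$
\partial_t\log\sigma_p(t,y)\le(N-1)\,\mathfrak s'(t)/\mathfrak s(t),\qquad 0<t<i_y. \tag{4.1}
$$

*Proof of Theorem 1.2.* Set
$$
R=\frac d{2k},\qquad b=\frac{N-1}2\,\frac{\mathfrak s'(R/2)}{\mathfrak s(R/2)},\qquad \mu=b^2+\frac{4\pi^2}{R^2}.
$$
Since $\mathfrak s'^2=1+\kappa^2\mathfrak s^2$ and $\mathfrak s(t)\ge t$, the number $\mu$ is at most the asserted bound.

We use the classical test function $\psi(t)=e^{-bt}\sin\big(2\pi(R-t)/R\big)$ on $[R/2,R]$ (cf. [5, Chapter II]). It solves $\psi''+2b\psi'=-\mu\psi$, vanishes at both ends, and is positive and log-concave in between. Let $t_0$ be its maximum point. Define $\phi=\psi(t_0)$ on $[0,t_0]$, $\phi=\psi$ on $[t_0,R]$, and $\phi=0$ beyond $R$.

For $t_0<t<\min\{R,i_y\}$ we have $\phi'\le0$, and $\partial_t\log\sigma_p\le2b$ by (4.1). Hence $\partial_t(\sigma_p\phi')\ge-\mu\sigma_p\phi$. Multiply by $\phi$ and integrate by parts. The boundary term vanishes at $t_0$ and is non-positive at the upper end, so
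$$
\int_0^{i_y}\phi'^2\sigma_p\,dt\le\mu\int_0^{i_y}\phi^2\sigma_p\,dt .
$$
The function $\rho=d_F(p,\cdot)$ satisfies $F^*(d\rho)=1$ almost everywhere. Integrating in $y$ therefore gives $E(\phi\circ\rho)\le\mu$.

Now take $k$ centers $p$, spaced $2R$ apart along a minimizing geodesic of length $d$. The resulting functions vanish outside disjoint balls, so $E\le\mu$ on their span. The theorem follows from (3.2). ∎

## 5. Lower bounds for eigenvalues

Assume the hypotheses of Theorem 1.3. Let $g_y$ be the fundamental tensor of $F$. Thus $\Lambda$ is the least constant with $g_y\le\Lambda g_z$ for all nonzero $y,z$ at the same point. Let $\tau(y)=\log(d\mathrm{vol}_{g_y}/d\mathfrak m)$ be the distortion. We quote three comparison results:

- (a) $|\tau|\le n\log\Lambda$ (Yuan and Zhao [18]).
- (b) Along the geodesic $\gamma_y$ from $p$, the function $e^{\tau(\dot\gamma_y(t))}\sigma_p(t,y)\,\mathfrak s(t)^{1-n}$ is non-increasing on $(0,i_y)$ (Zhao and Shen [19, Theorem 1.2, Remark 3.5]).
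- (c) $\mathfrak m(B_p(r))\ge c_n\Lambda^{-5n^2}r^n$ for $0<r\le\mathfrak i_M/2$, where $c_n>0$ depends only on $n$ [19, Proposition 6.3].

Let $\gamma_{xz}:[0,1]\to M$ be the minimizing geodesic from $x$ to $z$, which is unique for almost every $z$. For $0<t\le1$ and $0<\rho<i_y$, facts (a) and (b) give $\sigma_x(\rho,y)\le\Lambda^{2n}t^{1-n}e^{n\kappa\rho}\sigma_x(t\rho,y)$. Integrating in polar coordinates, we obtain for Borel $f\ge0$
$$
\int_{B_x(R)}f(\gamma_{xz}(t))\,d\mathfrak m(z)\le\Lambda^{2n}t^{-n}e^{n\kappa R}\int_{B_x(tR)}f\,d\mathfrak m. \tag{5.1}
$$
In particular,
$$
\mathfrak m(B_x(R))\le\Lambda^{2n}(R/r)^ne^{n\kappa R}\,\mathfrak m(B_x(r)),\qquad 0<r\le R. \tag{5.2}
$$

**Lemma 5.1.** *If $B_{p_1}(r),\dots,B_{p_m}(r)$ is a maximal family of disjoint $r$-balls, then every faithful dimension pair satisfies*
$$
\lambda_{m+1}\ge\frac{e^{-13n\kappa r}}{8\cdot18^n\,\Lambda^{4n+8}\,r^2}.
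$$

*Proof.* **Step 1.** Let $B=B_{p_i}(2r)$, let $u$ be smooth with mean $u_B$ on $B$, and let $f=F^{*2}(du)\,\mathbf 1_{B_{p_i}(4r)}$. For $x,z\in B$, the geodesic $\gamma_{xz}$ has length less than $4r$ and stays in $B_{p_i}(4r)$. Hence
$$
(u(x)-u(z))^2\le16r^2\int_0^1f(\gamma_{xz}(t))\,dt .
$$
Integrate over $B\times B$. By reversibility, the two halves of $[0,1]$ contribute equally, so
$$
2\mathfrak m(B)\int_B(u-u_B)^2\,d\mathfrak m\le32r^2\int_B\int_{1/2}^1\int_Bf(\gamma_{xz}(t))\,d\mathfrak m(z)\,dt\,d\mathfrak m(x).
$$
Applying (5.1) with $R=4r$ gives
$$
\int_B(u-u_B)^2\,d\mathfrak m\le8\cdot2^n\Lambda^{2n}e^{4n\kappa r}r^2\int_{B_{p_i}(4r)}F^{*2}(du)\,d\mathfrak m. \tag{5.3}
$$
By density, this holds for all $u\in\mathscr X$.

**Step 2.** By maximality, the balls $B_{p_i}(2r)$ cover $M$. If $x\in B_{p_i}(4r)$, then $B_{p_i}(r)\subset B_x(5r)\subset B_{p_i}(9r)$. By (5.2) and disjointness, this happens for at most $9^n\Lambda^{2n}e^{9n\kappa r}$ indices $i$.

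Let $W\subset\mathscr X$ consist of the functions with mean zero on every $B_{p_i}(2r)$. Summing (5.3) over $i$ gives
$$
\inf_{W\setminus\{0\}}E\ge\big(8\cdot18^n\Lambda^{4n}e^{13n\kappa r}r^2\big)^{-1}.
$$
Since $W$ has codimension at most $m$, it contains a nonzero combination of the first $m+1$ eigenfunctions of $g$. By (3.6) and (2.1),
$$
\lambda_{m+1}\ge L^{-1}\lambda_{m+1}^g\ge L^{-2}\inf_{W\setminus\{0\}}E .
$$

**Step 3.** It remains to choose $g$ so that $L=\Lambda^4$ is admissible. Let $\hat g$ be the average of $g_y$ over the unit vectors $y$ at each point, so that $\Lambda^{-1}g_y\le\hat g\le\Lambda g_y$. By (a), the factor $(d\mathfrak m/d\mathrm{vol}_{\hat g})^{2/n}$ lies in $[\Lambda^{-3},\Lambda^3]$. The metric $g$ of Section 2.1 therefore satisfies $\Lambda^{-4}g_y\le g\le\Lambda^4g_y$. Since the tensors $g^*_\eta$ are the inverses of the $g_y$, we may take $L=\Lambda^4$. ∎

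*Proof of Theorem 1.3.* In each case we choose $r$ so that $m\le k$ in Lemma 5.1, and then use $\lambda_{k+1}\ge\lambda_{m+1}$.

(i) The case $k=0$ is trivial. For $k\ge1$, let $r=\min\{d,\ \Lambda^2e^{\kappa d}d\,k^{-1/n}\}$. If $r=d$, then any two $r$-balls meet and $m=1$. Otherwise, since balls of radius $d$ have full measure, (5.2) gives $m\le\Lambda^{2n}(d/r)^ne^{n\kappa d}=k$. Lemma 5.1 yields (i) with $C_2=e^{-15n}$.

(ii) Let $C_4=2^n/c_n$ and $r=\big(\Lambda^{5n^2}V/(c_nk)\big)^{1/n}$. The assumption on $k$ gives $r\le\mathfrak i_M/2$ and $\kappa r\le1$. By (c), each $r$-ball has measure at least $V/k$, so $m\le k$. Lemma 5.1 yields (ii) with $C_3=c_n^{2/n}e^{-13n}/(8\cdot18^n)$. ∎
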